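\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{unstable}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}

\title[The Stability Spectrum without Tameness]{On the Stability Spectrum of Abstract Elementary Classes without Tameness}
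\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an eventual stability spectrum theorem for all abstract elementary classes with amalgamation. Assuming the Singular Cardinal Hypothesis, whether such a class is stable in a sufficiently large cardinal depends only on the cofinality of that cardinal. Either the class has the order property and every cofinality gives instability, or only a set of cofinalities does. This removes the tameness assumption from a theorem of Vasey. The instability half is proved in ZFC, for the order property of tuples of any length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shelah's stability spectrum theorem \cite{Sh90} describes the cardinals in which a first-order theory has few types. Finding an analogue for abstract elementary classes (AECs) with amalgamation is a basic problem in their classification theory. The difficulty is that Galois types are orbits, so two types may differ even though all of their small restrictions agree.

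Grossberg and VanDieren \cite{GV} excluded this behavior by assuming \emph{tameness}, and proved a partial spectrum theorem. Baldwin, Kueker, and VanDieren \cite{BKV} transferred stability from $\lambda$ to $\lambda^+$ under a weak form of tameness. Vasey \cite{Va18} then showed, under the Singular Cardinal Hypothesis (SCH), that stability of a tame AEC with a monster model in a large cardinal depends only on its cofinality. Without tameness, Shelah studied splitting and the order property \cite{Sh99}, and counted types up to agreement on small submodels \cite{Sh932}. A strongly compact cardinal above the L\"owenheim--Skolem number yields tameness \cite{Bo} and, in the absence of the order property, stable independence on sufficiently saturated models \cite{LRV}.

Our starting point is the paper of Feigert, Herden, and Mazari-Armida \cite{FHM} on acts with pure embeddings. They compute the eventual stability spectrum of that class under a consequence of SCH. Under GCH, for a locally linearly preordered monoid $S$, the large cardinals of instability are those whose cofinality is below an invariant $\gamma(S)$ \cite[Theorem 3.17 and Corollary 3.18]{FHM}. Their class is tame because its Galois types are pp-types. General AECs with amalgamation need not have such locality \cite{Sh932}, and they can be stable in $\aleph_n$ without being stable in $\aleph_{n+1}$ \cite{BK}. We show that the eventual spectrum is nevertheless governed by cofinalities.

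\subsection*{Summary of Paper}
The main result is the following.

\begin{introA}
Assume SCH, and let $\K$ be an AEC with amalgamation. There are a cardinal $\mu$ and a class $\Gamma$ of regular cardinals such that, for every $\lambda\geq\mu$,
\[
\K\text{ is stable in }\lambda\quad\text{if and only if}\quad\cf(\lambda)\notin\Gamma.
\]
If $\K$ has the order property, then $\Gamma$ contains every regular cardinal. Otherwise, $\Gamma$ is a set.
\end{introA}

In particular, stability in $\lambda$ implies stability in $\lambda^+$ for all large $\lambda$. We do not remove SCH, and our threshold $\mu$ is not explicit.

In Section \ref{prelim}, we set up Ehrenfeucht--Mostowski blueprints and settle the unstable case.

\begin{introB}
If $\K$ has the order property, for tuples of any length, then $\K$ is unstable in every sufficiently large cardinal.
\end{introB}

In Section \ref{boundary}, we prove an extension theorem for maps between blueprints when the order property fails. It replaces tameness at the limit stages of later constructions. In Section \ref{averages}, we use it to study the average types of blueprints. These sections are in ZFC. In Section \ref{full}, we show under SCH that every type over a sufficiently saturated model is an average with a small base. Section \ref{spectrum} derives the spectrum.

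Several ideas come from earlier work. Trading an extra dimension for a larger cardinal is Shelah's method of excellence \cite{Sh83,SV}. Blueprints for finite systems of models, thresholds obtained from Replacement, and closure cardinals of countable cofinality are used in the proof of eventual categoricity in \cite{OAI}, though we use no result of that paper. The last section adapts the treatment of chains of saturated models in \cite{Ha,Va18}.

\section{Preliminaries and Basic Results}\label{prelim}

We fix notation, recall the extraction of blueprints, and prove the instability theorem. See \cite{Ba} for background on AECs.

\subsection{Abstract Elementary Classes}

Let $\K$ be an AEC with amalgamation. Joint embeddability divides $\K$ into at most $2^{\LS(\K)}$ AECs, called \emph{branches} in \cite{FHM}. Until Theorem \ref{main}, we work in one branch with arbitrarily large models, and fix its monster model $\C$.

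A \emph{$\nu$-tuple} is a tuple of length at most $\nu$, where $\nu\geq\LS(\K)$. We write $a\equiv_B b$ for $\gtp(a/B)=\gtp(b/B)$, omitting $B$ when it is empty. Types in any model are computed by embedding that model in $\C$. A \emph{global type} is a coherent choice of types over all subsets of $\C$. The class is \emph{stable in $\lambda$} if $|\gS(M)|\leq\lambda$ for every $M\in\K_\lambda$, where $\gS(M)$ consists of types of single elements.

\begin{fact}[{\cite[Chapter 8]{Ba}, \cite[Claim 2.9]{GV}}]\label{basic}
Let $\rho\geq\LS(\K)$.
\begin{enumerate}
\item If $Y$ is $\rho^+$-saturated, then it realizes all types of $\rho$-tuples over its subsets of size $\rho$.
\item If $\K$ is stable in $\rho$, then every model of size $\rho$ has a universal extension of size $\rho$.
\end{enumerate}
\end{fact}

\begin{definition}
A sequence $(c_i)_{i<\chi}$ is \emph{ordered} if $c_ic_j\not\equiv c_lc_k$ whenever $i<j$ and $k<l$. We say that $\K$ has the \emph{order property} if, for some $\nu$, there are arbitrarily long ordered sequences of $\nu$-tuples. An AEC with several branches has the order property if one of its branches does.

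A sequence is \emph{uniform} if any two subsequences of the same order type, finite or infinite, have the same Galois type.
\end{definition}

Part (2) below is the usual argument for nonsplitting; compare \cite{Sh99}.

\begin{lemma}\label{cut}
Suppose the order property fails. For every $\nu$, all sufficiently large cardinals $\chi$ satisfy the following.
\begin{enumerate}
\item Let $(a_i)_{i<\chi+\chi}$ be a uniform sequence of $\nu$-tuples and $b$ a $\nu$-tuple. If $\gtp(a_ib)$ is constant on each half of the sequence, then it is constant.
\item Suppose a set $W$ realizes all types of $\nu$-tuples over its subsets of size at most $\chi$. For every $\nu$-tuple $a$, there is $R\subseteq W$ of size at most $\chi$ such that $b\equiv_R b'$ implies $ab\equiv ab'$ for all $\nu$-tuples $b,b'$ from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi$ so that there is no ordered sequence of $\nu$-tuples of length $\chi$.

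(1) Let $p,p'$ be the two types. For $j<\chi$, the subsequence $(a_i)_{i<j}{}^\frown(a_{\chi+i})_{j\leq i<\chi}$ has the type of $(a_i)_{i<\chi}$. Hence there is $b_j$ such that $\gtp(a_ib_j)$ is $p$ for $i<j$ and $p'$ for $j\leq i<\chi$. If $p\neq p'$, then $(a_ib_i)_{i<\chi}$ is ordered.

(2) Otherwise, choose $b_i,b_i',a_i$ in $W$ for $i<\chi$ so that $b_i,b_i'$ have the same type over all earlier choices, $ab_i\not\equiv ab_i'$, and $a_i$ has the type of $a$ over $(b_jb_j')_{j\leq i}$. Then $(a_ib_ib_i')_{i<\chi}$ is ordered.
\end{proof}

\subsection{Blueprints}

For linear orders, $I+J$ is the concatenation, $I^*$ is the reverse of $I$, and $L\times J$ consists of $L$ consecutive copies of $J$. Empty orders are allowed.

\begin{definition}
An \emph{$n$-blueprint} is a functor $\Lambda$ from $n$-tuples of linear orders, with order embeddings, to $\K$, with $\K$-embeddings, that preserves directed unions. A \emph{morphism} is a natural transformation. The \emph{size} of $\Lambda$ is $|\Lambda|=\LS(\K)+\sum_{\bar k\in\omega^n}|\Lambda(\bar k)|$.

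A \emph{blueprint} is a $1$-blueprint $\Phi$. The elements of $\Phi(\varnothing)$ are its \emph{constants}. For a tuple $\sigma$ from $\Phi(1)$ and $i\in I$, we write $\sigma(i)$ for the corresponding tuple in $\Phi(I)$.
\end{definition}

We often treat a morphism as an inclusion $\Lambda\leq\Omega$ and call $\Omega$ an \emph{enlargement} of $\Lambda$. Direct limits are computed at each argument, and any $\nu$ elements lie in a subblueprint of size at most $\nu$. An $n$-blueprint may be regarded as an $(n+1)$-blueprint that ignores one argument. In particular, a model is a constant blueprint. By functoriality, the tuples obtained by substituting successive copies of one order into a blueprint form a uniform sequence.

The next fact is Morley's omitting types argument, applied to the expansion given by Shelah's presentation theorem.

\begin{fact}[{See \cite[Chapter 4 and Appendix A]{Ba}}]\label{morley}
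Let $\mu\geq\beth_{(2^\nu)^+}$ and $F_\xi:[\mu]^{k_\xi}\to\C$ for $\xi<\nu$, where $k_\xi<\omega$. There are a blueprint $\Psi$ and elements $\tau_\xi\in\Psi(k_\xi)$ such that, for every $m<\omega$, some $u\in[\mu]^m$ satisfies
\[
(\tau_\xi(v)\mid\xi<\nu,\ v\in[m]^{k_\xi})\equiv(F_\xi(v)\mid\xi<\nu,\ v\in[u]^{k_\xi}).
\]
\end{fact}

\begin{lemma}[Gluing]\label{glue}
Fix a set of $n$-blueprints $\Lambda_t$ and a set of equations $x=y$ with $x\in\Lambda_s(\bar k)$, $y\in\Lambda_t(\bar k)$, and $\bar k\in\omega^n$. Suppose that, for every ordinal $\mu$, the models $\Lambda_t(\mu,\dots,\mu)$ can be embedded in $\C$ so that all instances of the equations hold. Then there are morphisms from the $\Lambda_t$ into one $n$-blueprint that satisfy the equations.
\end{lemma}

\begin{proof}
For large $\mu$, apply Fact \ref{morley} to functions that enumerate the images of $\Lambda_t(v,\dots,v)$ for finite $v\subseteq\mu$. This gives natural embeddings $\Lambda_t(I,\dots,I)\to\Psi(I)$ satisfying the equations. The required target is $\Psi(I_1+\dots+I_n)$.
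\end{proof}

Thus two $n$-blueprints can be glued along families of elements whose instances have the same type at every ordinal argument. In particular, $n$-blueprints have amalgamation.

\subsection{The Unstable Case}

Counting cuts in an ordered sequence gives many types of \emph{tuples}, as in \cite[Section 4]{Sh99}. We need many types of single elements, including when the tuples have length $\nu$ and $\lambda^\nu>\lambda$.

\begin{theorem}\label{unstable}
If $\K$ has the order property, for tuples of any length, then $\K$ is unstable in every sufficiently large cardinal.
\end{theorem}

\begin{proof}
Fact \ref{morley} gives a blueprint $\Phi$ and a tuple $c=(c_\xi)_{\xi<\nu}$ in $\Phi(1)$ with $c(0)c(1)\not\equiv c(1)c(0)$. Towards a contradiction, suppose $\K$ is stable in arbitrarily large cardinals. We build continuous chains of blueprints $\Lambda_\xi$, $2$-blueprints $\Theta_\xi$, and morphisms
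\[
h_\xi:\Lambda_\xi(I+J)\to\Theta_\xi(I,J)\qquad(\xi\leq\nu).
\]
We start with $\Lambda_0=\Phi$ and $\Theta_0(I,J)=\Phi(I+\{*\}+J)$, and require $c_\zeta(*)\in h_\xi\Lambda_\xi(\varnothing)$ for $\zeta<\xi$.

At stage $\xi$, let $x=c_\xi(*)\in\Theta_\xi(\varnothing,\varnothing)$. We claim that the type of $x$ over $\Lambda_\xi(I+J)$ is the same in $\Theta_\xi(I,J)$ as in $\Theta_\xi(I+J,\varnothing)$. Suppose this fails for some $I,J$. For any large $\lambda$, take an order $L$ of size $\lambda$ with more than $\lambda$ cuts, and let $M=\Lambda_\xi(I+L\times J)$. A cut $L=L_0+L_1$ gives a type of $x$ over $M$, computed in $\Theta_\xi(I+L_0\times J,L_1\times J)$. Its restriction to $\Lambda_\xi(I+\{l\}\times J)$ determines whether $l\in L_0$. So $|\gS(M)|>\lambda=|M|$ for all large $\lambda$, which proves the claim.

Put $\Lambda_{\xi+1}(I)=\Theta_\xi(I,\varnothing)$. By the claim, we may glue $\Lambda_{\xi+1}(I+J)$ to $\Theta_\xi(I,J)$ along $\Lambda_\xi(I+J)$ and $x$. This gives $\Theta_{\xi+1}$ and $h_{\xi+1}$.

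At the end, $c(*)=h_\nu(d)$ for a tuple $d$ of constants. Computing $\gtp(c(0)d)$ in $\Theta_\nu(1,\varnothing)$ and in $\Theta_\nu(\varnothing,1)$ gives $c(0)c(1)\equiv c(1)c(0)$, a contradiction.
\end{proof}

\emph{From now until Theorem \ref{main}, we assume that the order property fails.}

\section{Extending Maps from the Boundary}\label{boundary}

In Subsection \ref{sub:linked}, we give a criterion for two morphisms to have the same type over a boundary. In Subsection \ref{sub:rich}, we use it to extend maps from the boundary of a blueprint.

\subsection{Linked Morphisms}\label{sub:linked}

Fix $\varepsilon\in\{0,1\}$. We write the argument of an $(n+1)$-blueprint $\Omega$ as $r=(J_n,\dots,J_1,I)$, and call it \emph{degenerate} if some $J_i$ is empty or $|I|\leq\varepsilon$. The \emph{boundary} $\partial\Omega(r)$ is the union of the $\Omega(r')$ over the degenerate $r'\subseteq r$. Define
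\[
\Omega^\sharp(E,r)=
\begin{cases}
\Omega(E+J_n,J_{n-1},\dots,J_1,I)&\text{if }n>0,\\
\Omega(E+I+E^*)&\text{if }n=0.
\end{cases}
\]
A morphism $g$ induces a morphism $g^\sharp$. For a blueprint $\Phi$, put $\Phi^{[0]}=\Phi$ and $\Phi^{[n+1]}=(\Phi^{[n]})^\sharp$. Thus $\Phi^{[n]}(r)=\Phi(J+I+J^*)$ for $J=J_n+\dots+J_1$.

\begin{definition}
Let $g_1,g_2:\Phi^{[n]}\to\Omega$ be morphisms.
\begin{enumerate}
\item They are \emph{conjugate} if every enlargement $\Omega'$ of $\Omega$ has a morphism $\pi$ into a further enlargement such that $\pi$ is the inclusion on the boundary and $\pi g_1=g_2$.
\item They are \emph{linked} if there are $\Omega^+$ with $\Omega\leq\Omega^+(\varnothing,-)$ and morphisms $G_1,G_2:\Phi^{[n+1]}\to\Omega^+$ extending $g_1,g_2$ that agree at $(E,r)$ whenever $r$ is degenerate.
\end{enumerate}
\end{definition}

By Lemma \ref{glue}, conjugacy says that $g_1\Phi^{[n]}(r)$ and $g_2\Phi^{[n]}(r)$ always have the same type over $\partial\Omega'(r)$. It is enough to check this at ordinal arguments.

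\begin{lemma}\label{linked}
Linked morphisms are conjugate.
\end{lemma}

\begin{proof}
By amalgamation, linked morphisms remain linked when $\Omega$ is enlarged. So it suffices to compare types over $\partial\Omega$. We use induction on $n$, for all $\Phi$ at once. In each use of Lemma \ref{cut}(1), the cardinal $\chi$ is large relative to the tuples involved, and constancy on each half follows from functoriality.

\smallskip
\noindent\underline{A normalization.} We may assume that there is a morphism $h:\Omega^\sharp\to\Omega^+$ that is the inclusion when $E=\varnothing$ and satisfies $hg_1^\sharp=G_1$.

Indeed, fix $(E,r)$. Obtain $r'$ by inserting $\chi\times E$ into $r$ as in the definition of $\sharp$. The argument $(\chi\times E,r')$ contains $\chi+\chi$ successive copies of $E$, each of which determines a copy of $\Phi^{[n+1]}(E,r)$. Their images under $G_1$ form a uniform sequence. By Lemma \ref{cut}(1), the two halves have the same type over $\Omega(r)$. The first half gives the type of $G_1\Phi^{[n+1]}(E,r)$ and the second gives that of $g_1^\sharp\Phi^{[n+1]}(E,r)$. Gluing yields $h$.

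\smallskip
\noindent\underline{The case $n>0$.} Fix an argument $(J,s)$, where $J=J_n$, and let $E'=J'=\chi\times J$. Put
\[
\Phi'(I)=\Phi(E'+J'+I+(J')^*+(E')^*).
\]
Then $G_1,G_2$ give morphisms $(\Phi')^{[n-1]}\to\Omega^+(E',J',-)$. These are linked, as witnessed by $(F,s)\mapsto\Omega^+(E',J'+F,s)$. By induction, they are conjugate.

Let $z$ enumerate the union of the $\Omega(J,s')$ for degenerate $s'\subseteq s$. For $\ell=1,2$ and $i<\chi+\chi$, let $a_i^\ell$ be the tuple $(G_\ell\Phi^{[n]}(J,s),hz)$ formed with the $i$-th copy of $J$ in $E'+J'$. The sequence $(a_i^1)_i$ is the image under $h$ of a uniform sequence. By the conjugacy just obtained, $(a_i^2)_i$ has the same type, so it is also uniform. Moreover, $a_i^1=a_i^2$ for $i<\chi$. Lemma \ref{cut}(1) now gives $a_\chi^1\equiv_{\Omega(\varnothing,s)}a_\chi^2$. Since $z$ and $\Omega(\varnothing,s)$ make up $\partial\Omega(J,s)$, this is the required equality.

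\smallskip
\noindent\underline{The case $n=0$.} Put $\Omega^\circ(L,I,R)=\Omega^+(L+R^*,I)$. By restriction, we have morphisms
\[
G_\ell:\Phi(L+I+R)\to\Omega^\circ(L,I,R),\qquad h:\Omega(L+I+R)\to\Omega^\circ(L,I,R).
\]
Identify $\Phi$ with its image under $g_1$. Then $G_1\subseteq h$, and $G_2$ agrees with $h$ whenever $|I|\leq\varepsilon$.

If $\varepsilon=0$, consider the $\chi+\chi$ copies of $G_\ell\Phi(I)$ in $\Omega^\circ(\chi\times I,\chi\times I,\varnothing)$. The two uniform sequences have the same first half. So their second halves have the same type over $\Omega(\varnothing)$, as required.

Suppose $\varepsilon=1$. By recursion on ordinals $A$, we build continuous chains of $2$-blueprints $\Theta_A(I,R)\geq\Omega^\circ(\varnothing,A+I,R)$ and of morphisms $e_A:\Omega(A+R)\to\Theta_A(\varnothing,R)$ such that
\begin{enumerate}
\item[(i)] $e_A$ agrees with $G_2$ on $\Phi(A+R)$, and
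\item[(ii)] $e_A$ agrees with $h$ on $\Omega(R)$ and on $\Omega(\{\alpha\}+R)$ for each $\alpha<A$.
\end{enumerate}
Taking $R=\varnothing$ will then finish the proof. Start with $e_0=h$ and take direct limits at limit stages.

For the successor step, fix $R$ and let $I,H$ be copies of a large cardinal. For $\beta\in I+H$, define
\[
s_\beta=\bigl(\Phi(A+\{\beta\}+R),\ \Omega(\{\beta\}+R)\bigr),\qquad
t_\beta=\bigl(G_2\Phi(A+\{\beta\}+R),\ h\Omega(\{\beta\}+R)\bigr).
\]
These are tuples in $\Omega(A+I+H+R)$ and $\Omega^\circ(\varnothing,A+I,H+R)$, respectively.

We claim that $(t_\beta)_\beta\equiv(s_\beta)_\beta$. In $\Omega^\circ(\chi\times A,\chi\times A+I,H+R)$, apply Lemma \ref{cut}(1) to the $\chi+\chi$ copies of $G_2\Phi(A+I+H+R)$, over $\bigcup_\beta h\Omega(\{\beta\}+R)$. It shows that the type of $(t_\beta)_\beta$ is unchanged if $A$ is moved from the second argument of $\Omega^\circ$ to the first. After that move, each $t_\beta$ uses at most one point of the second argument, so $t_\beta=h(s_\beta)$. This proves the claim.

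In particular, $(t_\beta)_\beta$ is uniform. Let $B=e_A\Omega(A+R)\subseteq\Theta_A(\varnothing,R)$. The type of $t_\beta$ over $B$ is constant on $I$ and on $H$, so it is constant. For $\beta\in H$, Conditions (i) and (ii) give $t_\beta=e_A(s_\beta)$. Therefore
\[
(B,t_\beta)\equiv(\Omega(A+R),s_\beta)\quad\text{also for }\beta\in I.
\]
As $R$ was arbitrary, we can glue $\Omega(A+\{\beta\}+R)$ to $\Theta_A(\{\beta\}+I,R)$ along these tuples, with $I,R$ now variable and $\beta$ the new last point of $A+1$. This gives $\Theta_{A+1}$ and $e_{A+1}$.
\end{proof}

For an ordinal $\alpha$, let $\Phi\langle\alpha\rangle$ be the enlargement $I\mapsto\Phi(\alpha+I+\alpha^*)$ of $\Phi$.

\begin{lemma}\label{ends}
For every $\nu$ there is a cardinal $\chi_0(\nu)$ with the following property, for all $n$ and $\varepsilon$. If $|\Phi|\leq\nu$ and two morphisms $\Phi\langle\chi_0(\nu)\rangle^{[n]}\to\Omega$ agree on the boundary, then their restrictions to $\Phi^{[n]}$ are conjugate.
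\end{lemma}

\begin{proof}
Call $g_1,g_2:\Phi^{[n]}\to\Omega$ \emph{$\mu$-extendable} if they extend to morphisms from $\Phi\langle\mu\rangle^{[n]}$ into an enlargement of $\Omega$ that agree on the boundary. This property passes to smaller $\mu$. By amalgamation, it is unchanged when $\Omega$ is replaced by a subblueprint of size at most $\nu$ containing both images. There is only a set of such configurations up to isomorphism. By Replacement, there is $\chi_0(\nu)$ such that every $\chi_0(\nu)$-extendable pair is $\mu$-extendable for all $\mu$. Such a pair is linked, by Lemma \ref{glue} applied to $\Omega$ and two copies of $\Phi^{[n+1]}$. Now use Lemma \ref{linked}.
\end{proof}

\subsection{Rich Blueprints}\label{sub:rich}

Fix a cardinal $\theta_0>\LS(\K)$ closed under $\chi_0$.

\begin{definition}
A \emph{rich} blueprint is a blueprint $\Phi$ given as the union of a directed family of subblueprints of size less than $\theta_0$, its \emph{pieces}, such that every piece $\Delta$ lies in a piece $\Delta'$ for which the inclusion extends to a morphism $\Delta\langle\chi_0(|\Delta|)\rangle\to\Delta'$.

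The size of a rich blueprint is understood to be $|\Phi|+\theta_0$ plus the number of pieces. We write $\Phi\preceq\Psi$ if $\Phi\leq\Psi$ and every piece of $\Phi$ is a piece of $\Psi$.
\end{definition}

\begin{remark}\label{rich}
\begin{enumerate}
\item Unions of $\preceq$-chains are rich. Closing a subfamily of pieces under the two requirements gives a rich subblueprint.
\item Every blueprint $\Lambda$ has the rich enlargement $\Lambda\langle\theta_0\rangle$ of size $|\Lambda|+\theta_0$. Its pieces are chosen among the $\Delta\langle\alpha\rangle$ with $\Delta\leq\Lambda$ and $|\Delta|,\alpha<\theta_0$. We may include any prescribed family of $|\Lambda|+\theta_0$ such subblueprints $\Delta$.
\item If $\Phi$ is rich, $\tau\in\Phi(1)$, and $\tau(0)=\tau(1)$, then $\tau$ is a constant. Indeed, if $\tau$ lies in a piece $\Delta$, then it is a constant of $\Delta\langle\chi_0(|\Delta|)\rangle$.
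\end{enumerate}
\end{remark}

A \emph{boundary map} from $\Phi^{[n]}$ to $\Omega$ is a natural family of embeddings at the degenerate arguments. For rich $\Phi$, it is \emph{admissible} if, for each piece $\Delta$, its restriction extends to a morphism from $\Delta^{[n]}$ into an enlargement of $\Omega$.

\begin{theorem}\label{fill}
Let $\Phi$ be rich, $n<\omega$, and $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item Every admissible boundary map $f$ from $\Phi^{[n]}$ to $\Omega$ extends to a morphism into an enlargement of $\Omega$.
\item Any two morphisms $\Phi^{[n]}\to\Omega$ that agree on the boundary are conjugate.
\item In (1), suppose $\Phi_0\leq\Phi$ is rich and $g:\Phi_0^{[n]}\to\Omega$ agrees with $f$ on the boundary. Then the extension of $f$ can be chosen to extend $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from (1) for $\Phi$ and (2) for $\Phi_0$, by composing an extension of $f$ with a suitable $\pi$. We prove (1) and (2), for all $n$, by induction on the number of pieces. We enlarge $\Omega$ as needed.

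(1) Suppose there are countably many pieces. Choose a cofinal chain $(\Delta_m)_{m<\omega}$ in which $\Delta_{m+1}$ witnesses richness for $\Delta_m$, and morphisms $g_m$ on $\Delta_m^{[n]}$ that agree with $f$. By Lemma \ref{ends}, the restrictions of $g_{m+1}$ and $g_{m+2}$ to $\Delta_m^{[n]}$ are conjugate. Adjusting $g_{m+2}$ successively, we make them equal. The union of the maps $g_{m+1}\rest\Delta_m^{[n]}$ is as required.

If there are uncountably many pieces, write $\Phi$ as the union of a continuous chain of rich subblueprints with fewer pieces. Use (3) at successor stages and take unions at limits.

(2) Let $g_1,g_2$ be the two morphisms. Define a boundary map $f$ from $\Phi^{[n+1]}$ to $\Omega^\sharp$ by using $g_2$ at $(\varnothing,r)$, and $g_1^\sharp$ at $(E,r)$ when $r$ is degenerate. These prescriptions agree where both apply.

We check that $f$ is admissible. Let $\Delta$ be a piece. By Lemma \ref{ends}, $g_1,g_2$ are conjugate on $\Delta^{[n]}$. Apply this to each enlargement $\Omega^\sharp(E,-)$ of $\Omega$. Gluing then gives a morphism $\pi$ from $\Omega^\sharp$ into an enlargement that is the inclusion at $(E,r)$ for degenerate $r$, and satisfies $\pi g_1=g_2$ on $\Delta^{[n]}$. So $\pi g_1^\sharp$ extends $f$ on $\Delta^{[n+1]}$.

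By (1), $f$ extends to a morphism $G_2$. Then $g_1^\sharp$ and $G_2$ link $g_1$ and $g_2$, and Lemma \ref{linked} applies.
\end{proof}

\section{Averages}\label{averages}

In Subsection \ref{sub:stat}, we attach global types to rich blueprints. In Subsection \ref{sub:exist}, we show that a type over a sufficiently saturated model agrees with one of them on all small sets.

\subsection{Stationarity}\label{sub:stat}

A rich blueprint $\Phi$ is \emph{placed} if an embedding $\Phi(\varnothing)\to\C$ has been chosen. Its image is the \emph{base}. Given $N\leq_\K\C$ containing the base, amalgamate $\Phi$ with the constant blueprint $N$ over $\Phi(\varnothing)$. For each order $A$, the type of $\Phi(A)$ over $N$ does not depend on the amalgam. To see this, amalgamate two choices over $N$ and use Theorem \ref{fill}(2) with $n=\varepsilon=0$.

We obtain a global type $\Av(\Phi(A))$, invariant under automorphisms fixing the base. For a tuple $\sigma$ from $\Phi(1)$, the corresponding global type $\Av(\sigma)$ is called an \emph{average}. It is \emph{based in} any set that contains the base.

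Averages are preserved by morphisms that respect the placements. In particular, the average of a $\nu$-tuple comes from a rich subblueprint of size $\nu+\theta_0$. Also, if $\Phi(A)$ is embedded in $\C$ over the base, then
\begin{equation}\label{next}
\Av(\sigma)\rest\Phi(A)\text{ is the type of }\sigma(*)\text{ over }\Phi(A)\text{ in }\Phi(A+\{*\}),
\end{equation}
because $\Phi(A+-)$ can serve as the amalgam.

\begin{lemma}\label{stat}
Let $\Phi,\Psi$ be placed rich blueprints, and let $\sigma,\tau$ be tuples of the same length from $\Phi(1),\Psi(1)$.
\begin{enumerate}
\item If $\Av(\sigma)=\Av(\tau)$, then $\Phi$ and $\Psi$ can be glued along $\sigma=\tau$.
\item If the base $C$ of $\Psi$ contains the base of $\Phi$, and the two averages agree on $C$, then they are equal.
\item For every $\nu$ there is $\chi$ such that two averages of $\nu$-tuples that agree on all sets of size $\chi$ are equal.
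\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=\Av(\sigma)$ and $q=\Av(\tau)$. Suppose only that $p,q$ agree on every copy of every $\Psi(\alpha)$ over its base. We build continuous chains of embeddings of $\Phi(\alpha)$ and $\Psi(\alpha)$ into $\C$, extending the placements, that identify $\sigma(\beta)$ with $\tau(\beta)$ for $\beta<\alpha$. At stage $\alpha$, realize $p$ over both images. By \eqref{next}, both embeddings extend so as to send the new tuple to this realization. Lemma \ref{glue} now glues $\Phi$ and $\Psi$ along $\sigma=\tau$ and along constants with the same value. This proves (1).

For (2), we verify the same supposition. Let $r=\Av(\Psi(\alpha))$. For a long ordinal of indices $i$, choose alternately $b_i\models r$ and $a_i\models p$ over $C$ and all earlier choices. By invariance, $\gtp(a_ib_j/C)$ is constant for $i<j$ and constant for $i\geq j$. The two values are equal, since the order property fails. Thus, if $b\models r\rest C$ and $a\models p\rest Cb$, then $b\models r\rest Ca$. The same holds for $a'\models q\rest Cb$. Since $a\equiv_Ca'$, invariance of $r$ gives $ab\equiv_Ca'b$, as needed. Take a rich enlargement of the glued blueprint and place it over $C$. Computing both averages there gives $p=q$.

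Part (3) follows from Replacement. Up to automorphisms of $\C$, there is only a set of pairs of averages of $\nu$-tuples.
\end{proof}

\subsection{Existence and Compactness}\label{sub:exist}

Fix $\nu$ and a $\nu$-tuple of variables $x$. A \emph{rule over $R$} assigns to each $\nu$-tuple $b$ a type $p(b)$ for $xb$, in a way that depends only on $\gtp(b/R)$. A tuple $a$ \emph{obeys $p$ on $B$} if $\gtp(ab)=p(b)$ for every $\nu$-tuple $b$ from $B$. The rule is \emph{consistent} if on each set it is obeyed by some tuple. By Replacement, every inconsistent rule is witnessed to be so by a set whose size is bounded in terms of $\nu+|R|$.

\begin{lemma}\label{closure}
For every consistent rule $p$, there is an average whose realizations over any set $B$ obey $p$ on $B$.
\end{lemma}

\begin{proof}
Let $p$ be over $R$, and let $\ell$ be a cardinal such that no sequence of $\nu$-tuples of length $\ell$ is ordered. Call $(y_\xi)_{\xi<\ell}$ a \emph{test sequence} if there are sets $W_\xi$ such that $W_\xi$ realizes every type of a $\nu$-tuple over $R\cup(y_\zeta)_{\zeta<\xi}$, and $y_\xi$ obeys $p$ on $\bigcup_{\zeta\leq\xi}W_\zeta$. This depends only on the type of the sequence over $R$.

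If $\gtp(y_\xi b)$ has a constant value $p'$ along a test sequence, then $p'=p(b)$. Indeed, choose $b_\xi$ in $W_\xi$ with the type of $b$ over $R\cup(y_\zeta)_{\zeta<\xi}$. Then $\gtp(y_\zeta b_\xi)$ is $p'$ for $\zeta<\xi$ and $p(b)$ for $\zeta\geq\xi$, and $(y_\xi b_\xi)_\xi$ is not ordered.

Call a type in $x$ \emph{robust} if, for every $B$, some realization of it obeys $p$ on $B$. There is a robust type over every model. Otherwise, $p$ could not be obeyed on the union of one counterexample $B$ for each type. Automorphisms fixing $R$ preserve robustness.

For large $\mu$, build a continuous chain $(M_\alpha)_{\alpha\leq\mu}$ with $R\subseteq M_0$, and tuples $x_\alpha$ in $M_{\alpha+1}$ of robust type over $M_\alpha$. For $k<\mu$ and $\xi<\ell$, we define embeddings $\pi_{k\xi}:M_\mu\to\C$ fixing $M_k$, such that $(\pi_{k\xi}x_\alpha)_{\xi<\ell}$ is a test sequence whenever $\alpha\geq k$. They are defined on $M_\alpha$ by recursion on $\alpha$. At a successor stage, robustness lets us choose the images of $x_\alpha$ one $\xi$ at a time.

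Choose models $N_u\leq_\K M_\mu$ of size at most $\nu+|R|$ for finite $u\subseteq\mu$, increasing with $u$ and containing $R$ and the $x_\alpha$ with $\alpha\in u$. Apply Fact \ref{morley} to enumerations of $R$, the $x_\alpha$, the $N_u$, and the $\pi_{k\xi}N_u$. We obtain blueprints $\Phi\leq\Psi$, with $R$ among the constants of $\Phi$, a tuple $\sigma$ from $\Phi(1)$, and natural embeddings
\[
\pi_\xi:\Phi(I+J)\to\Psi(I+\{k\}+J)\qquad(\xi<\ell).
\]
They fix $\sigma(i)$ for $i\in I$, and $(\pi_\xi\sigma(j))_{\xi<\ell}$ is a test sequence for $j\in J$. Enlarge $\Psi$ to be rich and place it over $R$.

Given $b$, amalgamate $\Psi$ with a constant model containing $b$ and the base. Take $I=J=\chi$. For each $\xi$, the sequence $(\pi_\xi\sigma(i))_{i\in I+J}$ is uniform. By Lemma \ref{cut}(1), every $\pi_\xi\sigma(j)$ realizes $\Av(\sigma)\rest b$. By the property of test sequences, this type is given by $p(b)$.
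\end{proof}

\begin{lemma}\label{compact}
For every $\nu$ there is $\chi$ with the following property. Consider a family of conditions $\gtp(xb)\in S_b$, indexed by a set of $\nu$-tuples $b$, where $x$ is a $\nu$-tuple of variables and each $S_b$ is a set of types. If every $\chi$ of the conditions have a common solution, then all of them do.
\end{lemma}

\begin{proof}
Let $\chi'\geq\nu$ be as in Lemma \ref{cut}(2), and take $\chi=\chi^{\chi'}$ large. By a chain of length $(\chi')^+$, find a set $W$ of size $\chi$ such that, for every $R\subseteq W$ of size at most $\chi'$ and every rule $p$ over $R$:
\begin{enumerate}
\item[(i)] $W$ realizes all types of $\nu$-tuples over $R$;
\item[(ii)] if $p$ is inconsistent, then it cannot be obeyed on $W$;
\item[(iii)] if $p(b)\notin S_b$ for some $b$, then there is such a $b$ in $W$.
\end{enumerate}
Let $a$ satisfy the conditions with parameters in $W$. By Lemma \ref{cut}(2), it obeys on $W$ a rule $p$ over some such $R$. By (ii) and (iii), $p$ is consistent and $p(b)\in S_b$ for every index $b$. A tuple obeying $p$ on all the parameters is a solution.
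\end{proof}

Fix a strong limit cardinal $\theta>\theta_0$ of cofinality $\omega$, closed under all of the threshold functions introduced so far. \emph{Small} means of size less than $\theta$. For a global type $q$, write $a\models_Y q$ if $a$ realizes $q\rest Z$ for every small $Z\subseteq Y$.

\begin{prop}\label{exist}
If $Y$ is $\theta$-saturated and $a$ is a small tuple, then there is a unique average $q$ based in $Y$ such that $a\models_Yq$.
\end{prop}

\begin{proof}
Let $\chi<\theta$ be given by Lemma \ref{stat}(3) for the length of $a$. Any set of size $\chi$ can be moved into $Y$ over two given small bases in $Y$. Hence two averages of this length, based in $Y$, are equal as soon as they agree on subsets of $Y$ of size $\chi$. This gives uniqueness.

For each sufficiently large $\nu<\theta$, Lemma \ref{cut}(2) shows that $a$ obeys on $Y$ a rule for $\nu$-tuples over a small $R\subseteq Y$. By saturation, this rule can be obeyed on every small set, so it is consistent. Lemma \ref{closure} gives an average $q_\nu$, whose base we move into $Y$ over $R$. It agrees with $\gtp(a/Y)$ on sets of size $\nu$. By the first paragraph, all $q_\nu$ with $\nu\geq\chi$ coincide.
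\end{proof}

\section{Types over Full Models}\label{full}

Proposition \ref{exist} describes a type only on small subsets of $Y$. To describe it on all of $Y$, we enlarge a blueprint until $Y$ is its set of constants. Subsection \ref{sub:generic} introduces the embeddings used for this, and Subsection \ref{sub:cover} carries out the construction.

\subsection{Generic Embeddings}\label{sub:generic}

Fix a $\theta$-saturated model $Y$. From now on, boundary maps have $n=0$ and $\varepsilon=1$. They are thus embeddings $\Phi(1)\to\Psi(1)$ that send constants to constants.

\begin{definition}
Let $\Phi$ be rich, and let $e:\Phi(1)\to\C$ be an embedding with $e\Phi(\varnothing)\subseteq Y$. Place $\Phi$ by $e$. The pair $(\Phi,e)$ is \emph{generic} if $e\Delta(1)\models_Y\Av(\Delta(1))$ for every piece $\Delta$. It \emph{covers} the subsets of $e\Phi(1)$. An \emph{extension} of $(\Phi,e)$ is a pair $(\Phi',e')$ with $\Phi\preceq\Phi'$ and $e\subseteq e'$.
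\end{definition}

Unions of chains of generic pairs are generic. The constant blueprint on a submodel of $Y$ of size $\LS(\K)$ gives a generic pair.

\begin{lemma}\label{compare}
Let $(\Phi,e)$ be generic.
\begin{enumerate}
\item Let $\Psi$ be rich and placed. If $f:\Phi(1)\to\Psi(1)$ preserves the average of $\Delta(1)$ for each piece $\Delta$, then $f$ is an admissible boundary map that respects the placements.
\item For every small tuple $\sigma$ from $\Phi(1)$, we have $e\sigma\models_Y\Av(\sigma)$. Moreover, $e\Phi(1)\cap Y=e\Phi(\varnothing)$.
\item If $(\Psi,e')$ is generic and covers $e\Phi(1)$, then $(e')^{-1}e$ is an admissible boundary map.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{rich}(3), an element whose average says $x=y$, for some $y\in\C$, is a constant with value $y$. This gives the last assertion of (2).

(1) The map $f$ is a directed union of $\K$-embeddings. By the preceding observation, it sends constants to constants with the same value. It is admissible by Lemma \ref{stat}(1).

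(2) Take a small rich $\Phi_0\preceq\Phi$ containing $\sigma$. By Proposition \ref{exist}, $e\Phi_0(1)\models_Y\Av(f\Phi_0(1))$ for some rich $\Psi$ placed in $Y$ and some $f:\Phi_0(1)\to\Psi(1)$. By uniqueness, $f$ satisfies the hypothesis of (1). Theorem \ref{fill}(1) extends it to a morphism into a rich enlargement of $\Psi$. Therefore $\Av(f\Phi_0(1))=\Av(\Phi_0(1))$.

(3) Combine (1), (2), and the uniqueness in Proposition \ref{exist}.
\end{proof}

\begin{lemma}\label{small}
Let $\Psi$ be a small rich blueprint placed in $Y$, let $\sigma$ be a small tuple from $\Psi(1)$, and let $a\models_Y\Av(\sigma)$. The placement extends to a generic embedding $e$ with $e\sigma=a$.
\end{lemma}

\begin{proof}
Take $\nu<\theta$ above the lengths of $\sigma$ and $\Psi(1)$, and above the corresponding threshold in Lemma \ref{stat}(3). Ask for a tuple indexed by $\Psi(1)$ whose $\sigma$-part is $a$, and which realizes $\Av(\Psi(1))$ over every subset of $Y$ of size $\nu$. Any small family of these conditions has a solution. By Lemma \ref{compact}, all of them do. As in the proof of Proposition \ref{exist}, the average associated to this solution must be $\Av(\Psi(1))$.
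\end{proof}

\subsection{Covering a Full Model}\label{sub:cover}

\emph{Assume SCH from now on.} By \cite[Theorem 5.22]{Je} and the choice of $\theta$, for every $\rho\geq\theta$ we have
\begin{equation}\label{sch}
\rho^\theta\leq\rho^+,\qquad\text{and}\qquad\rho^\theta=\rho\ \text{ if }\cf(\rho)>\theta.
\end{equation}
A \emph{$1$-average} is the average of a single element. At most $\rho^\theta$ of them are based in a set of size $\rho$.

\begin{definition}
A \emph{sample} of a $1$-average $q$ is an indexed family of elements such that, for every small $Z$, all but at most $\theta$ of them realize $q\rest Z$. A model $Y$ is \emph{full} if $|Y|>\theta$, it is $\theta$-saturated, and it contains a sample of length $|Y|$ of every $1$-average based in $Y$.
\end{definition}

\begin{lemma}\label{fullexist}
Every $1$-average has samples of every length. If $\lambda=\lambda^\theta$, then every set $A$ of size at most $\lambda$ lies in a full model of size $\lambda$. This model can be chosen inside any full model of size at least $\lambda$ that contains $A$.
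\end{lemma}

\begin{proof}
Let $q=\Av(\tau)$ with $\tau\in\Phi(1)$, and embed $\Phi(\lambda)$ in $\C$ over the base. Suppose more than $\theta$ of the $\tau(i)$ fail to realize $q$ over a small $Z$. Then, for any $\chi<\theta$, some $\chi$ of them have the same wrong type over $Z$. Amalgamate $\Phi(\lambda+-)$ with a constant model containing $\Phi(\lambda)\cup Z$. This continues those elements to a uniform sequence whose second half realizes $q\rest Z$, contradicting Lemma \ref{cut}(1).

For the remaining assertions, build a chain of length $\theta^+$. At each stage add realizations of the types over small subsets, and samples of the $1$-averages based in the previous model.
\end{proof}

\begin{theorem}\label{cover}
If $Y$ is full, then every type in $\gS(Y)$ is the restriction of a $1$-average based in $Y$.
\end{theorem}

\begin{proof}
We use induction on $\lambda=|Y|$.

\smallskip
\noindent\underline{Saturation.} We first show that $Y$ is $\rho^+$-saturated whenever $\theta\leq\rho$ and $\rho^+<\lambda$. A subset of size $\rho$ lies in a full $N\leq_\K Y$ of size $\rho^\theta<\lambda$. By induction, a type over $N$ is $q\rest N$ for a $1$-average $q$ based in $N$. Since $N$ has only $|N|$ small subsets, a sample of length $\lambda$ in $Y$ contains an element $a\models_Nq$. By induction again, and by uniqueness in Proposition \ref{exist}, $a$ realizes $q\rest N$.

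Next we prove two statements by induction on $\rho\geq\theta_0$.
\begin{enumerate}
\item[$(\mathrm C_\rho)$] If $\rho<\lambda$, then every generic pair of size at most $\rho$ has a generic extension of size at most $\rho$ covering any given set $A$ of size at most $\rho$.
\item[$(\mathrm E_\rho)$] If $\rho^+<\lambda$, $(\Phi,e)$ is generic, and $\Psi\succeq\Phi$ is rich of size at most $\rho$, then $e$ extends to a generic embedding of $\Psi(1)$.
\end{enumerate}

\smallskip
\noindent\underline{The case $\rho<\theta$.} For $(\mathrm E_\rho)$, extend the placement to $\Psi(\varnothing)\to Y$ and use Lemmas \ref{compare}(2) and \ref{small}. For $(\mathrm C_\rho)$, apply Proposition \ref{exist} to $(e\Phi(1),A)$. This gives a tuple $\sigma$ in a rich blueprint of size $\rho$ placed in $Y$. By Lemma \ref{compare}(1), Theorem \ref{fill}(1), and Remark \ref{rich}(2), we can enlarge that blueprint to a rich $\Psi\succeq\Phi$ of size $\rho$, with $\Phi(1)$ as the first part of $\sigma$. Extend its placement into $Y$ and apply Lemma \ref{small}.

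\smallskip
\noindent\underline{Proof of $(\mathrm C_\rho)$ for $\rho\geq\theta$.} Write $\Phi$, with its pieces, as the union of a continuous $\preceq$-chain $(\Phi_i)_{i<\cf(\rho)}$ of rich blueprints of size less than $\rho$. Write $A=\bigcup_iA_i$ with $|A_i|<\rho$. We build continuous chains of generic pairs $(\Psi_i,e_i)$ of size less than $\rho$ and of morphisms $g_i:\Phi_i\to\Psi_i$. We require that $g_i$ send pieces to pieces, that $e_ig_i=e$ on $\Phi_i(1)$, and that $(\Psi_{i+1},e_{i+1})$ cover $A_i$.

Start with $\Psi_0=\Phi_0$. At a successor stage, let $\nu<\rho$ bound the sizes involved. By $(\mathrm C_\nu)$, there is a generic extension $(\Psi',e')$ of $(\Psi_i,e_i)$ covering $e\Phi_{i+1}(1)\cup A_i$. By Lemma \ref{compare}(3) and Theorem \ref{fill}(3), $g_i$ and $(e')^{-1}e$ have a common extension $g_{i+1}$ from $\Phi_{i+1}$ into an enlargement of $\Psi'$. Choose this enlargement $\Psi_{i+1}$ rich of size $\nu$, with the required pieces. Since $\nu^+\leq\rho<\lambda$, $(\mathrm E_\nu)$ gives $e_{i+1}$. The union of the chain proves $(\mathrm C_\rho)$.

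We record a consequence. If $(\Phi,e)$ is generic of size at most $\rho$, then
\begin{equation}\label{exact}
e\Phi(1)\text{ realizes }\Av(\Phi(1))\rest Z\quad\text{for every }Z\subseteq Y\text{ with }|Z|\leq\rho^+.
\end{equation}
Indeed, iterating $(\mathrm C_\rho)$ for $\rho^+$ steps gives a generic extension covering $Z$. By Lemma \ref{compare}(2), its base contains $Z$, and over its base it realizes its average by definition.

\smallskip
\noindent\underline{Proof of $(\mathrm E_\rho)$ for $\rho\geq\theta$.} Enumerate $\Psi(1)$ as $(\tau_i)_{i<\rho}$. We build continuous chains, of size at most $\rho$, of generic extensions $(\Phi_i,e_i)$ of $(\Phi,e)$, enlargements $\Psi_i$ of $\Psi$, and morphisms $g_i:\Phi_i\to\Psi_i$ extending the inclusion. We require $\tau_i\in g_{i+1}\Phi_{i+1}(1)$.

At stage $i$, take a rich enlargement $\Psi'$ of $\Psi_i$ of size $\rho$. By saturation, place it in $Y$ compatibly with $\Phi_i$. Let $q$ be the average of $(g_i\Phi_i(1),\tau_i)$. Call an element $x$ \emph{correct on $Z$} if $(e_i\Phi_i(1),x)$ realizes $q\rest Z$. By \eqref{exact}, for each $Z\subseteq Y$ of size at most $\rho^+$ some element is correct on $Z$.

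We find one element that is correct on all subsets of $Y$ of size $\rho$. Using a chain of length $\theta^+$, choose a full $N\supseteq e_i\Phi_i(1)$ of size $\rho^\theta$ with this closure property: if $r$ is a $1$-average based in $N$, and its realizations over $Z\cup e_i\Phi_i(1)$ are incorrect on $Z$ for some $Z\subseteq Y$ of size $\rho$, then $N$ contains such a $Z$. By \eqref{sch}, $|N|\leq\rho^+<\lambda$. So some element is correct on $N\cap Y$, and by the induction on $\lambda$ its type over $N$ is $r\rest N$ for a $1$-average $r$ based in $N$. By the closure property, a realization $x$ of $r$ over $Y\cup N$ is correct on every subset of $Y$ of size $\rho$.

By $(\mathrm C_\rho)$, choose a generic extension $(\Phi_{i+1},e_{i+1})$ covering $x$ and the base of $\Psi'$. Its base contains that of $\Psi'$, and $x$ is correct on it. Lemma \ref{stat}(2) shows that $q$ is also the average of $(\Phi_i(1),e_{i+1}^{-1}x)$. By Lemma \ref{stat}(1), we can glue $\Phi_{i+1}$ to $\Psi'$ along these two tuples. Theorem \ref{fill}(3) adjusts the resulting morphism, without changing it on $\Phi_{i+1}(1)$, so that it extends $g_i$. This gives $g_{i+1}$ and $\Psi_{i+1}$.

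At the end, $\Psi(1)\subseteq g_\rho\Phi_\rho(1)$. Let $e'$ be the restriction of $e_\rho g_\rho^{-1}$ to $\Psi(1)$. It extends $e$, and sends constants into $Y$ by Remark \ref{rich}(3). Averages in $\Psi$ and $\Phi_\rho$ can both be computed in a rich enlargement of $\Psi_\rho$. So $e'$ is generic by Lemma \ref{compare}(2).

\smallskip
\noindent\underline{Conclusion.} Let $c\in\C$. Apply the statements $(\mathrm C_\rho)$ along an enumeration of $Y\cup\{c\}$ of length $\lambda$. We obtain a generic pair $(\Phi,e)$ covering $Y\cup\{c\}$. Its base is $Y$, so $\gtp(c/Y)=\Av(e^{-1}c)\rest Y$.
\end{proof}

\section{Stability Spectrum}\label{spectrum}

We treat large and small cofinalities separately, and then combine the branches.

\begin{lemma}\label{large}
If $\cf(\lambda)>\theta$, then $\K$ is stable in $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{sch} and Lemma \ref{fullexist}, each $M\in\K_\lambda$ lies in a full $Y$ of size $\lambda$. Theorem \ref{cover} gives $|\gS(M)|\leq|\gS(Y)|\leq\lambda^\theta=\lambda$.
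\end{proof}

\begin{lemma}\label{singular}
Suppose $\theta<\lambda<\lambda'$ and $\cf(\lambda)=\cf(\lambda')=\kappa<\theta$. If $\K$ is stable in $\lambda$, then it is stable in $\lambda'$.
\end{lemma}

\begin{proof}
Fix increasing successor cardinals $\lambda_i>\theta$, for $i<\kappa$, with supremum $\lambda$. We first prove:
\begin{enumerate}
\item[$(*)$] If $(N_i)_{i<\kappa}$ is an increasing chain of full models with $|N_i|=\lambda_i$, then every type of an element over its union is the restriction of a $1$-average based in some $N_i$.
\end{enumerate}
By Fact \ref{basic}(2), there is a chain of length $\theta^+$ in $\K_\lambda$ in which each successor is universal over its predecessor. Its union $Y$ is full, since small sets are bounded in the chain and samples can be copied into the next model. Distinct $1$-averages based in $Y$ have distinct restrictions to $Y$. By stability, there are at most $\lambda$ of them. Hence we can write $Y=\bigcup_{i<\kappa}Y_i$, with the $Y_i$ increasing and full of size $\lambda_i$, so that each of these averages is based in some $Y_i$. By Theorem \ref{cover}, $(*)$ holds for this chain.

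Now let $(N_i)$ be any chain as in $(*)$. By the saturation established in Theorem \ref{cover}, a back-and-forth construction of length $\kappa$ gives an isomorphism $\bigcup_iY_i\cong\bigcup_iN_i$ that sends each $Y_i$ into some $N_j$. At limit stages we take unions of isomorphisms between submodels, which remain bounded in both chains because $\kappa$ is regular. This proves $(*)$.

Let $M\in\K_{\lambda'}$. Choose an increasing chain $(N_i')_{i<\kappa}$ of full models, of successor cardinalities between $\lambda$ and $\lambda'$, whose union $N'$ contains $M$. We claim that each $p\in\gS(N')$ agrees on all small subsets of $N'$ with a $1$-average based in some $N_i'$.

Let $q_i$ be the $1$-average based in $N_i'$ that extends $p\rest N_i'$. If the claim fails, then for each $i$ it differs from $p$ on a small $Z_i\subseteq N'$. Choose increasing full models $N_i\leq_\K N_i'$ of size $\lambda_i$ containing a base of $q_i$ and $N_i'\cap\bigcup_jZ_j$. By $(*)$, $p\rest\bigcup_jN_j$ extends to an average based in some $N_i$. By uniqueness, that average is $q_i$. This contradicts the choice of $Z_i$ and proves the claim.

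By the claim and the samples in the $N_i'$, the model $N'$ is $\theta$-saturated. By the claim and uniqueness, every $1$-average based in $N'$ is then based in some $N_i'$. So there are at most $\lambda'$ of them. Each has a sample of length $\lambda'$ in $N'$, obtained by joining its samples in the later $N_j'$. Thus $N'$ is full, and Theorem \ref{cover} gives $|\gS(M)|\leq|\gS(N')|\leq\lambda'$.
\end{proof}

\begin{theorem}\label{main}
Assume SCH, and let $\K$ be an AEC with amalgamation. There are a cardinal $\mu$ and a class $\Gamma$ of regular cardinals such that, for every $\lambda\geq\mu$,
\[
\K\text{ is stable in }\lambda\quad\text{if and only if}\quad\cf(\lambda)\notin\Gamma.
\]
If $\K$ has the order property, then $\Gamma$ contains every regular cardinal. Otherwise, $\Gamma$ is a set.
\end{theorem}

\begin{proof}
The class is stable in $\lambda$ exactly when all of its branches are. If some branch has the order property, apply Theorem \ref{unstable}.

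Otherwise, consider a branch with arbitrarily large models, and its cardinal $\theta$. Collect the regular $\kappa<\theta$ such that the branch is unstable in every $\lambda>\theta$ of cofinality $\kappa$. For each other regular $\kappa<\theta$, Lemma \ref{singular} gives stability in all sufficiently large cardinals of cofinality $\kappa$. Since $\theta$ is singular, Lemma \ref{large} covers all remaining cofinalities. Let $\Gamma$ be the union of the collected sets over all branches. Take $\mu$ above all the thresholds used, and above the sizes of the models in the bounded branches.
\end{proof}

\begin{corollary}
Assume SCH, and let $\K$ be an AEC with amalgamation. The following are equivalent.
\begin{enumerate}
\item $\K$ does not have the order property.
\item $\K$ is stable in arbitrarily large cardinals.
\item $\K$ is stable in every cardinal of sufficiently large cofinality.
\end{enumerate}
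Moreover, for all sufficiently large $\lambda$, stability in $\lambda$ implies stability in $\lambda^+$.
\end{corollary}

\begin{remark}
SCH enters only through \eqref{sch}, so it is enough that SCH hold above some cardinal. The examples of \cite{BK} show that a threshold is needed. As in the tame case \cite{Va18}, we do not assert that $\Gamma$ is an initial segment of the regular cardinals.
\end{remark}

\begin{question}
Can the eventual stability spectrum of every AEC with amalgamation be described in ZFC?
\end{question}

\end{document}
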